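# On Tree Augmentation with Arbitrary Costs: a Reduction to Bounded Instances

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Tree Augmentation problem asks for a cheapest set of edges, out of $m$ given ones, whose addition makes an $n$-node tree $2$-edge-connected. Ratios below $2$ were first obtained for trees of bounded radius and for bounded costs. Arbitrary costs were handled only later, by other methods. We prove two results.

- The restricted versions are as hard to approximate as the general problem. For every $\epsilon>0$ there is a constant $k$ such that the general problem reduces, with a loss of a factor $1+\epsilon$, to instances in which all costs are in $\{1,\ldots,k\}$ and every branch at the root has at most $k$ tree edges. The reduction solves no LP, runs in near-linear time, and uses the algorithm for the restricted instances as a black box.
- For arbitrary costs, expected ratio $3/2+\epsilon$ can be achieved in time $O_\epsilon((n+m)\log^2 n)$. The algorithm of Traub and Zenklusen with this ratio has a running time whose exponent grows with $1/\epsilon$.

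## 1 Introduction

This paper is about the following problem.

> **Tree Augmentation**
> *Input:* A tree $T=(V,F)$ and a multiset $E$ of edges on $V$ with costs $c_e\ge 0$.
> *Output:* A cheapest $J\subseteq E$ for which $T\cup J$ is $2$-edge-connected.

Ratio $2$ is due to Frederickson and JáJá [9], and for forty years it was improved only in special cases. Cohen and Nutov [6] obtained $1+\ln 2$ for trees of constant radius. For bounded costs, Adjiashvili [1] obtained $1.96418+\epsilon$, Nutov [14] obtained $12/7+\epsilon$, and Fiorini, Groß, Könemann and Sanità [8] obtained $3/2+\epsilon$; see also [10]. Nutov showed in addition that the last two ratios need only $2^{O(M/\epsilon^2)}\mathrm{poly}(n)$ time for integer costs in $[1,M]$, which allows logarithmic costs. For unit costs, ratio $1.393$ is proved in [4], and ratio $4/3$ is given in the preprint [12].

For arbitrary costs, Traub and Zenklusen [15] achieved $1+\ln 2+\epsilon$ and then $3/2+\epsilon$. They use a dynamic program whose exponent grows with $1/\epsilon$. Cohen-Addad, Drygala, Klein and Svensson [7] reached $1.49$ by rounding a strong LP. Alimi, Byrka and Mömke [2] proved that the standard Cut-LP has integrality gap below $1.86$. Each of these works develops its own way of handling unbounded costs. We show that this can be done once, for all algorithms.

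We need some definitions. As in [14], the members of $F$ are called **$T$-edges** and the members of $E$ are called **edges**. We write $T_{uv}$ for the $uv$-path in $T$, and $T_e=T_{uv}$ for an edge $e=uv$. The edge $e$ **covers** the $T$-edges of $T_e$, and the feasible solutions are exactly the covers of $F$. We assume that a solution exists and denote the optimum by $\mathsf{opt}$. Let $n=|V|$ and $m=|E|$. Arithmetic operations on costs take unit time, and $O_\epsilon(\cdot)$ hides factors that depend only on $\epsilon$.

Fix a root $r$. A **leaf** is a non-root node without children. A **branch** consists of a $T$-edge at $r$ and everything below it. A path is **vertical** if it joins a node to one of its descendants. The **apex** $a_e$ of an edge $e$ is the highest node of $T_e$. It splits $T_e$ into one or two nonempty vertical paths, the **arms** of $e$. An edge is a **cross-edge** if $r$ is an inner node of $T_e$. The path of any other edge lies within one branch.

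Call an instance **$k$-bounded** if every branch has at most $k$ $T$-edges and all costs are in $\{1,\ldots,k\}$. Our main result is the following.

**Theorem 1.** *For every $\epsilon\in(0,1)$ there is $k=2^{\mathrm{poly}(1/\epsilon)}$ such that if $k$-bounded instances admit ratio $\rho$, then Tree Augmentation with arbitrary costs admits ratio $(1+\epsilon)\rho$.*

*More precisely, a randomized $O_\epsilon((n+m)\log^2 n)$ time algorithm constructs $O(\log n)$ $k$-bounded instances, each of size $O_\epsilon(n+m)$, and turns any $\rho$-approximate solutions of them into a solution of expected cost at most $(1+\epsilon)\rho\cdot\mathsf{opt}$. It can be derandomized by trying all $O_\epsilon(n^{\epsilon/2})$ outcomes of its random choices.*

Thus the approximation threshold of the general problem is the supremum, over $k$, of the thresholds of $k$-bounded instances. In particular, the bounded-cost algorithms of [1, 8, 14] and the bounded-radius algorithm of [6], used unchanged as subroutines, give their ratios up to $\epsilon$ for all instances. The theorem plays a role similar to that of the Borchers–Du theorem [3] for Steiner trees. To our knowledge, such reductions were previously known only when the costs are bounded to begin with; see Section 2.4.

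On $k$-bounded instances, the local search of [15] needs only moves of constant size. This gives our second result.

**Theorem 2.** *Tree Augmentation with arbitrary costs admits expected ratio $3/2+\epsilon$ in time $O_\epsilon((n+m)\log^2 n)$, and deterministic ratio $3/2+\epsilon$ in time $O_\epsilon((n+m)n^{\epsilon})$.*

We know of no earlier near-linear time algorithm with a constant ratio below $2$ for arbitrary costs. Theorem 2 does not improve the ratio of [7], and its hidden constant is doubly exponential in $\mathrm{poly}(1/\epsilon)$.

## 2 Reduction to bounded instances (Theorem 1)

We separate the costs into widely spaced ranges and eliminate the ranges one at a time, starting from the cheapest. The ranges cannot be solved independently, since one expensive edge may replace a long chain of cheap ones. So some information must pass from each range to the next. It must be exact, as otherwise the factor $\rho$ would be paid again in every range.

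We arrange that only pieces with a constant number of leaves pass information. Each passes a single number, which can be computed exactly. The $\rho$-approximation algorithm is applied only to the other pieces.

Throughout this section let
$$
\lambda=\lceil 100/\epsilon\rceil,\qquad q=\lambda^4,\qquad \Delta=\lambda^{3q},\qquad \kappa=\lambda\Delta,\qquad k=4\kappa+1 .
$$
The first step is a standard shifting of cost classes, used for matchings in [11].

**Lemma 1.** *In $O_\epsilon((n+m)\log n)$ time, using one random choice out of $q$, we can scale the costs, delete some edges, increase some costs, and find $b_0,\ldots,b_L>0$ with $b_j=\Delta b_{j-1}$, so that:*

- *Every cost lies in $[\lambda^3b_{j-1},b_j]$ for some $1\le j\le L$.*
- *$\lambda^L\le\lambda^3n^{1/q}$, and thus $L=O(\log n)$.*
- *Apart from the scaling, the expected optimum grows by a factor of at most $(1+1/\lambda)^2$.*

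*Proof.* Let $C$ be the maximum, over $f\in F$, of the least cost of an edge covering $f$. Then $C\le\mathsf{opt}\le nC$, and we may assume $C>0$. Delete the edges of cost above $nC$, and raise all costs to at least $C/(\lambda n)$. A minimal solution has fewer than $n$ edges, so the optimum grows by a factor of at most $1+1/\lambda$. Scale the costs into $[1,\lambda n^2]$.

Choose $a\in\{0,\ldots,q-1\}$ uniformly and let $b_j=\lambda^{3a}\Delta^{j-1}$. Note that $\lambda^3b_0\le1$. For every $j$, raise all costs in $(b_j,\lambda^3b_j)$ to $\lambda^3b_j$. A given cost is raised for at most one value of $a$, so its expectation grows by a factor of at most $1+\lambda^3/q=1+1/\lambda$.

Let $L$ be the least index with $b_L\ge\lambda^4n^2$. Then $\lambda^{3q(L-2)}\le b_{L-1}<\lambda^4n^2$, which gives the bound on $\lambda^L$. ∎

Given a threshold $b$, call an edge **cheap** if $c_e\le b$ and **expensive** if $c_e\ge\lambda^3b$. For $J\subseteq E$, let $J^-$ and $J^+$ be its sets of cheap and expensive edges. For $B\subseteq F$, let $\tau(B)$ be the minimum cost of a cover of $B$ *by cheap edges*. The next lemma eliminates the cheap edges.

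**Lemma 2.** *Let $I$ be an instance with $\nu$ leaves in which every edge is cheap or expensive, and let $H=\lambda^2b$. In $O_\epsilon((n+m)\log n)$ time, using one random choice out of $\lambda$, we can compute an instance $I'$, a set $Z\subseteq F$, numbers $A,N\ge0$, and a number $\pi_e\ge0$ for every cheap edge $e$, such that the following holds.*

**(i)** *The tree of $I'$ is a contraction of $T$ with at most $N$ leaves. The edges of $I'$ are some of the expensive edges, with unchanged costs, and new **penalty edges**. A penalty edge covers a single tree edge and costs at most $2\lambda b$. Each tree edge has at most one penalty edge.*

**(ii)** *If $f\in Z$, then all $T$-edges below $f$ are in $Z$. Every vertical path $Q\subseteq Z$ has a cheap cover of cost at most $2H$, which can be found in time $O(|Q|)$.*

**(iii)** *A solution $J'$ of $I'$ and a cover $J_Z$ of $Z$ can be turned, within the same time bound, into a solution of $I$ of cost at most*
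$$c(J')+A+c(J_Z)+2\lambda b\,(3N+\nu/\kappa).$$

**(iv)** *For every solution $J$ of $I$ there is a solution $J'$ of $I'$, consisting of edges of $J^+$ and penalty edges, with*
$$c(J')+A+\tau(Z)\le c(J)+6H|J^+|+\sum_{e\in J^-}\pi_ec_e .$$
*Here $\mathbb E[\pi_e]\le4/\lambda$, and $\pi_e=0$ if $e$ covers only one $T$-edge.*

**(v)** *$HN\le4\tau(Z)+2H|J^+|$ for every solution $J$ of $I$.*

The set $Z$ is the part that we hand to the black box.

**Lemma 3.** *For $Z$ as in Lemma 2, we can construct in $O_\epsilon((n+m)\log n)$ time a $k$-bounded instance of size $O_\epsilon(n+m)$. Any $\rho$-approximate solution of it can be turned, within the same time bound, into a cover of $Z$ of cost at most $\rho\,(\tau(Z)+4H\nu/\kappa)$.*

The reduction is as follows.

> **Algorithm 1:** Reduce-and-Solve$(T,E,c)$
>
> 1. Apply Lemma 1, and let $I_0$ be the resulting instance.
> 2. For $j=1,\ldots,L$:
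>    - apply Lemma 2 to $I_{j-1}$ with $b=b_j$, obtaining $I_j,Z_j,A_j,N_j$;
>    - cover $Z_j$ using Lemma 3 and the $\rho$-approximation algorithm.
> 3. Let $J$ be the set of all edges of $I_L$.
> 4. For $j=L,\ldots,1$, turn $J$ into a solution of $I_{j-1}$ by Lemma 2(iii).
> 5. Return $J$.

Lemma 2 applies in every iteration, because the penalty edges of $I_j$ cost at most $2\lambda b_j\le b_{j+1}$ and are thus cheap in the next iteration. By (iv), every $I_j$ has a solution. The instance $I_L$ has only penalty edges, so the set chosen in step 3 is its unique solution.

We now bound the cost of the output. Fix the outcome of step 1. Let $J_0$ be an optimal solution of $I_0$, and write $\mathsf{opt}_0=c(J_0)$. Let $J_j$ be the solution of $I_j$ obtained from $J_{j-1}$ by Lemma 2(iv). Let $\tau_j$ be the value of $\tau(Z_j)$ in iteration $j$, and put
$$
H_j=\lambda^2b_j,\qquad Y_j=H_j\cdot|\{e\in J_0:c_e\ge\lambda H_j\}|,\qquad W=c(J_L)+\sum_{j=1}^L(A_j+\tau_j).
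$$
In iteration $j$ we have $H_j|J_{j-1}^+|\le Y_j$. The numbers $H_j$ grow geometrically, so an edge $e\in J_0$ contributes at most $2c_e/\lambda$ to all the $Y_j$ together. Hence
$$
\sum_{j=0}^LY_j\le\frac2\lambda\,\mathsf{opt}_0. \tag{1}
$$

Sum the inequality in (iv) over all iterations. Penalty edges have $\pi_e=0$, and every edge of $J_0$ occurs as a cheap edge in at most one iteration. Together with (1), this gives
$$
\mathbb E[W]\le\Big(1+\frac{12}\lambda+\frac4\lambda\Big)\mathsf{opt}_0. \tag{2}
$$

Let $N_0$ be the number of leaves of $I_0$. Every leaf is an end of some edge of $J_0$, and all costs in $I_0$ are at least $\lambda H_0$. So $H_0N_0\le2Y_0$. By (v) and (1),
$$
\sum_{j=0}^LH_jN_j\le4W+\frac4\lambda\,\mathsf{opt}_0. \tag{3}
$$

In iteration $j$ we have $\nu\le N_{j-1}$, and therefore $H_j\nu/\kappa\le H_{j-1}N_{j-1}/\lambda$. Also $2\lambda b_j=2H_j/\lambda$. By Lemma 2(iii) and Lemma 3, the output costs at most
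$$
\rho\Big(W+\frac6\lambda\sum_{j=1}^L(H_jN_j+H_{j-1}N_{j-1})\Big)\le\rho\Big(W+\frac{12}\lambda\sum_{j=0}^LH_jN_j\Big).
$$
By (2), (3) and Lemma 1, its expected cost is at most
$$
\rho\left[\Big(1+\frac{48}\lambda\Big)\Big(1+\frac{16}\lambda\Big)+\frac{48}{\lambda^2}\right]\Big(1+\frac1\lambda\Big)^2\mathsf{opt}\le\rho\Big(1+\frac{100}\lambda\Big)\mathsf{opt}\le(1+\epsilon)\rho\cdot\mathsf{opt},
$$
where we used $\lambda\ge100$.

Each $I_j$ has at most $n$ nodes and $n+m$ edges, which gives the running time. The random choices have at most $q\lambda^3n^{1/q}=O_\epsilon(n^{\epsilon/2})$ outcomes. This proves Theorem 1, assuming Lemmas 2 and 3. We prove them after introducing two tools.

### 2.1 Lengths and key nodes

Fix $b$ and $H=\lambda^2b$. Call a $T$-edge **hard** if no cheap edge covers it. Let $d(r)=0$, and for a node $v$ with parent $u$ let
$$
d(v)=\begin{cases}d(u)+H&\text{if }uv\text{ is hard},\\[2pt] \min\{d(a_e)+c_e:\ e\text{ is cheap and covers }uv\}&\text{otherwise.}\end{cases}
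$$
The **length** of $uv$ is $\ell(uv)=d(v)-d(u)$. The length of a set of $T$-edges is the sum of their lengths.

**Lemma 4.** *The function $d$ can be computed in $O((n+m)\log n)$ time, and has the following properties.*

**(a)** *Lengths are non-negative, and each arm of a cheap edge $e$ has length at most $c_e$.*

**(b)** *A vertical path $Q$ without hard $T$-edges has a cheap cover of cost at most $\ell(Q)+b$, which can be found in time $O(|Q|)$.*

**(c)** *If there are no hard $T$-edges, then $d(v)=\tau(T_{rv})$ for all $v$.*

*Proof.* Visit the nodes in preorder. After computing $d(a)$, take every arm of a cheap edge $e$ with $a_e=a$, and store the value $d(a)+c_e$ at the bottom node of this arm. When $v$ is reached, the minimum in the definition of $d(v)$ is the least value stored in the subtree of $v$. This is a range minimum query.

(a) Let $e$ attain the minimum at $v$, and let $u$ be the parent of $v$. Either $a_e=u$ or $e$ covers the parent $T$-edge of $u$. In both cases $d(u)\le d(a_e)+c_e=d(v)$. The bound on an arm follows from the definition of $d$ at its bottom node.

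(b) Start at the bottom of $Q$, take the edge attaining the minimum there, and move to its apex. Repeat until $Q$ is covered. The cost of each edge taken equals the decrease in $d$. So all edges but the last cost at most $\ell(Q)$ in total, and the last costs at most $b$.

(c) For $Q=T_{rv}$ this procedure ends exactly at $r$ and costs $d(v)$. Conversely, an edge meets $T_{rv}$ within one of its arms, so by (a) every cheap cover costs at least $\ell(T_{rv})=d(v)$. ∎

To **restrict** an instance to a set of $T$-edges means to contract all other $T$-edges. In a tree $S$ obtained this way, the **key nodes** are the root and the nodes of degree other than $2$. A **key path** is a path between two key nodes. The following shortcutting argument is known, cf. [13, 14]. We include a proof.

**Lemma 5.** *If $S$ has no hard $T$-edges, then $\tau(S)$ is the minimum of $\sum_{Q\in\mathcal Q}\tau(Q)$ over the families $\mathcal Q$ of key paths whose union is $S$.*

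*Proof.* This is clear if arbitrary paths are allowed. Among the optimal families of arbitrary paths, take one with the fewest paths, and subject to this with the least total number of $T$-edges.

Suppose that $Q\in\mathcal Q$ ends at a non-key node $v$. Let $f\in Q$ and $g\notin Q$ be the two $T$-edges at $v$. No other path of $\mathcal Q$ contains $f$, since otherwise $Q$ could be shortened. Hence a path $Q'\in\mathcal Q$ that contains $g$ ends at $v$. Then $Q\cup Q'$ is a path with $\tau(Q\cup Q')\le\tau(Q)+\tau(Q')$, contradicting the choice of $\mathcal Q$. ∎

Suppose that $S$ has $O(\kappa)$ leaves, and thus $O(\kappa)$ key nodes. Rooting $S$ at each key node $u$ in turn and applying Lemma 4(c), we obtain the $\tau$-values of all paths that start at $u$. Lemma 5 then leaves a set cover problem whose size depends only on $\kappa$. So an optimal cheap cover of $S$ can be found in time $O_\epsilon((n_S+m_S)\log n)$, where $n_S$ is the size of $S$ and $m_S$ is the number of cheap edges that meet $S$.

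### 2.2 Proof of Lemma 2

**The pieces.** The **skeleton** $K$ is the set of those $T$-edges that are the top $T$-edge of some vertical path of length at least $H$. It contains all hard $T$-edges, and it is either empty or a subtree containing $r$. Let $N$ be its number of leaves. By Lemma 4(b),
$$
\tau(Q)\le H+b\le2H\quad\text{for every vertical path }Q\text{ outside }K. \tag{4}
$$

Choose $t\in\{0,\ldots,\lambda-1\}$ uniformly. A $T$-edge $uv\in K$, where $u$ is the parent of $v$, is **marked** if $(d(u),d(v)]$ contains a number $(t+i\lambda)b$ with $i\in\mathbb Z$. All hard $T$-edges are marked. A vertical path in $K$ without marked $T$-edges has length less than $\lambda b$. Hence
$$
\tau(Q)\le2\lambda b\quad\text{for every vertical path }Q\subseteq K\text{ without marked }T\text{-edges}. \tag{5}
$$

Removing the marked $T$-edges splits $T$ into **components**. We partition $F$ into **pieces**: every marked $T$-edge is a piece, and so is the set of $T$-edges of every nontrivial component.

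For a cheap edge $e$, let $\pi_e+1$ be the number of pieces that share a $T$-edge with $T_e$. Then $\pi_e$ is at most twice the number of marked $T$-edges on $T_e$. By Lemma 4(a), an arm of $e$ spans a half-open interval of $d$-values of length at most $b$, and this interval contains at most one multiple of $b$. So the arm contains at most one marked $T$-edge, and it contains one with probability at most $1/\lambda$. Thus $\pi_e\le4$ and $\mathbb E[\pi_e]\le4/\lambda$. Clearly $\pi_e=0$ if $e$ covers only one $T$-edge.

An **exit** of a component $P$ is either a leaf of $K$ that lies in $P$, or a marked $T$-edge whose upper end lies in $P$. A piece $P$ is **open** if it is a marked $T$-edge, or if it is a component such that:

- $P\cap K\neq\emptyset$;
- $P$ has exactly one exit, and this exit is a marked $T$-edge;
- $P$ contains at most $\kappa$ leaves of $T$.

All other pieces are **closed**.

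The **backbone** of an open piece $P$ is $B_P=P\cap K$. If $P$ is a component, then descending in $K$ from any $T$-edge of $B_P$ leads to the unique exit. So $B_P$ is the vertical path from the top of $P$ to this exit, and its inner nodes have degree $2$ in $K$.

**The output, and properties (i) and (ii).** Let
$$
Z=\bigcup_{P\text{ closed}}(P\setminus K),\qquad A=\sum_{P\text{ open}}\tau(P\setminus B_P).
$$
Everything below a $T$-edge outside $K$ is also outside $K$, hence unmarked and in the same piece. Together with (4) and Lemma 4(b), this gives (ii).

The tree $T'$ of $I'$ is obtained by contracting all $T$-edges except one from each backbone. So the tree edges of $T'$ correspond to the open pieces. Since $T'$ is a contraction of $K$, it has at most $N$ leaves.

For every open piece $P$ that is not a hard $T$-edge, add a penalty edge $e_P$, parallel to the corresponding tree edge, of cost
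$$
c(e_P)=\tau(P)-\tau(P\setminus B_P).
$$
This cost lies between $0$ and $\tau(B_P)\le2\lambda b$.

Now let $e$ be expensive. The set $T_e\cap K$ is a path, possibly empty. If it contains a part of a backbone but not all of it, then it ends at an inner node of this backbone, since these nodes have degree $2$ in $K$. So $e$ covers at most two backbones partially, and they are at the ends of $T_e\cap K$. It follows that the backbones contained entirely in $T_e$ form a path in $T'$. In $I'$ we let $e$ cover exactly this path, and we discard $e$ if the path is empty. This gives (i).

**Property (iii).** We first cover $P\cap K$ for all closed pieces $P$. If nonempty, $P\cap K$ is a rooted tree with at most as many leaves as $P$ has exits. So it splits into at most that many vertical paths.

To count these paths, assume $K\ne\emptyset$ and form an auxiliary rooted tree. The children of a component are the leaves of $K$ in it and the components hanging on its marked exits. Every component has an exit, so the auxiliary tree has exactly $N$ leaves. A closed component that meets $K$ is of one of three kinds:

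- It has at least two exits. Such components have at most $2N$ exits in total.
- Its only exit is a leaf of $K$. There are at most $N$ such components.
- It has one exit and more than $\kappa$ leaves of $T$. There are at most $\nu/\kappa$ such components.

By (5), all these paths can be covered at total cost at most $2\lambda b(3N+\nu/\kappa)$. The rest of the closed pieces is $Z$, which is covered by $J_Z$.

Next, take the expensive edges of $J'$, and consider an open piece $P$. If $e_P\in J'$, add an optimal cheap cover of $P$, which costs $\tau(P\setminus B_P)+c(e_P)$. Otherwise an expensive edge of $J'$ covers $B_P$, and we add an optimal cheap cover of $P\setminus B_P$. The result covers $F$ and has the cost claimed in (iii).

**Property (iv).** Let $J$ be a solution of $I$. For every piece $P$ we build a set $J_P$ of cheap edges. Initially it consists of the edges of $J^-$ that cover some $T$-edge of $P$. Then, for every $e\in J^+$, we make two kinds of additions.

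- The set $T_e\setminus K$ consists of at most two vertical paths, each within one piece. For each of them, add a cover as in (4) to the set $J_P$ of its piece.
- For each of the at most two backbones $B_P$ that $e$ covers partially, add to $J_P$ a cover of $B_P$ as in (5).

These additions cost at most $4H+4\lambda b\le6H$ per edge of $J^+$. Therefore
$$
\sum_Pc(J_P)\le\sum_{e\in J^-}(1+\pi_e)c_e+6H|J^+|. \tag{6}
$$

Every $J_P$ covers $P\setminus K$. In particular, the closed pieces contribute at least $\tau(Z)$ to the left side of (6).

Now let $P$ be open. If a single edge of $J^+$ covers all of $B_P$, we use the bound $c(J_P)\ge\tau(P\setminus B_P)$. Otherwise $B_P$ was either covered by one of the additions, or is not met by $J^+$ at all. In both cases $J_P$ covers all of $P$. So $e_P$ exists and $c(J_P)\ge\tau(P\setminus B_P)+c(e_P)$.

Let $J'$ consist of the edges of $J^+$ that were not discarded, and of the edges $e_P$ for the open pieces of the latter kind. Then $J'$ is a solution of $I'$, and
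$$
c(J')+A+\tau(Z)\le c(J^+)+\sum_Pc(J_P).
$$
Together with (6), this gives (iv).

**Property (v).** Consider the $N$ $T$-edges of $K$ that enter the leaves of $K$. An edge covers at most two of them, so at most $2|J^+|$ of them are hard.

Let $f$ be one that is not hard. Then $\ell(f)\le b$ by Lemma 4(a). Since $f\in K$, some vertical path $Q_f$ of length at least $H-b\ge H/2$ starts at the lower end of $f$. This path is outside $K$, and its component contains a leaf of $K$ and is therefore closed. So $Q_f\subseteq Z$.

The paths $Q_f$ are pairwise disjoint. By Lemma 4(a), a cheap edge $e$ covers length at most $2c_e$, so $\ell(Z)\le2\tau(Z)$. Hence there are at most $4\tau(Z)/H$ such paths, and (v) follows.

**Running time.** Given $d$, the skeleton and the pieces are found by tree traversals. The intersections of a cheap edge with the pieces, and the new ends of an expensive edge, are found by a constant number of standard ancestor queries. An open component has $O(\kappa)$ leaves and no hard $T$-edges, and a cheap edge meets at most five pieces. By the remark after Lemma 5, all the values $\tau(P)$ and $\tau(P\setminus B_P)$, with the corresponding covers, are computed in total time $O_\epsilon((n+m)\log n)$. ∎

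### 2.3 Proof of Lemma 3

Restrict the instance to $Z$ and keep only the cheap edges. By Lemma 2(ii), the resulting tree consists of complete subtrees of $T$, with their parent $T$-edges, attached to one root. It has at most $\nu$ leaves, and each of its vertical paths can be covered at cost at most $2H$.

Let $D$ be the set of its $T$-edges that have more than $\kappa$ leaves below them. If nonempty, $D$ is a subtree containing the root and has at most $\nu/\kappa$ leaves. So we can cover $D$ at cost at most $2H\nu/\kappa$.

Contract $D$ and call the resulting tree $S$. Every branch of $S$ has at most $\kappa$ leaves, and $\tau(S)\le\tau(Z)$. Let $S^*$ be obtained from $S$ by suppressing the non-key nodes. Each branch of $S^*$ has at most $2\kappa\le k$ tree edges, and $S^*$ has at most $2\nu$ tree edges in total. Writing $S_{uv}$ for the $uv$-path in $S$, we give $S^*$ two types of edges, each with a **price**.

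1. For key nodes $u,v$ of the same branch, where $r$ belongs to every branch, add an edge $uv$ of price $\tau(S_{uv})\le4H$.
2. For every cross-edge $e$ of $S$, and all non-root key nodes $u,v$, one from each of the two branches met by $e$, add an edge $uv$ of price
$$c_e+\tau(S_{ru}\setminus S_e)+\tau(S_{rv}\setminus S_e),$$
provided that this price is at most $4H$.

Each new edge $uv$ stands for a cheap cover of $S_{uv}$ whose cost is at most its price. The set $S_{ru}\setminus S_e$ is a possibly empty path that starts at $u$. So all prices are obtained by applying Lemma 4(c) to each branch, rooted at each of its key nodes. This gives the claimed bounds on time and size.

We claim that every key path $S_{uv}$ can be covered by new edges of total price at most $\tau(S_{uv})$. This is clear if $u$ and $v$ are in one branch. Otherwise, take an optimal cheap cover of $S_{uv}$.

- If none of its edges meets both $S_{ru}$ and $S_{rv}$, then the new edges $ru$ and $rv$ suffice.
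- Otherwise, among the edges that meet both, let $e$ cover an inclusionwise maximal part of $S_{uv}$. Then no edge of the cover meets both $S_{ru}\setminus S_e$ and $S_{rv}\setminus S_e$. So the price associated with $e,u,v$ is at most $\tau(S_{uv})\le4H$, and this type 2 edge suffices.

By the claim and Lemma 5, $S^*$ has a cover of total price at most $\tau(Z)$. We may take this cover to be minimal, so that it has at most $2\nu$ edges.

Finally, give an edge of price $p$ the cost $\lfloor\kappa p/H\rfloor+1\in\{1,\ldots,k\}$. The instance is now $k$-bounded, and its optimum is at most $\kappa\tau(Z)/H+2\nu$. The price of an edge is at most $H/\kappa$ times its cost. So a $\rho$-approximate solution has total price at most $\rho(\tau(Z)+2H\nu/\kappa)$. Make this solution minimal, replace its edges by the covers they stand for, and add the cover of $D$. ∎

### 2.4 Comparison to earlier reductions

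The idea of decomposing an instance into trees whose branches have few leaves is due to Adjiashvili [1]. It was refined in [8, 10, 14], and made into a black-box reduction in [4]. These decompositions use an LP solution to decide which $T$-edges to cut and which to contract. They pay for a cut by the many leaves below it. If the costs lie in $[1,M]$, this needs a number of leaves proportional to $M$, and so $M$ enters the running time exponentially.

Here the cuts are placed by the lengths of Lemma 4, so a cheap edge is cut with small probability whatever the optimal solution is. An expensive edge is never split. It is only shortened at its two ends, at a cost that is small relative to its own. Its effect on the cheap edges along its path is recorded exactly by the penalty edges.

## 3 A linear time algorithm for bounded instances (Theorem 2)

Theorem 2 follows from Theorem 1 and the next lemma, both applied with $\epsilon/4$.

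**Lemma 6.** *$k$-bounded instances admit ratio $3/2+\epsilon$ in deterministic time $O_{k,\epsilon}(n+m)$.*

The potential function and the forest in the proof of Lemma 7 below are due to Traub and Zenklusen [15], building on [6]. What we add is that on $k$-bounded instances their local search needs only a constant number of passes over the edges.

Among parallel edges inside a branch, keep only a cheapest one. Then at most $(k+1)^2$ edges lie inside each branch. We regard an arm as labeled by its edge. Every arm lies in one branch.

The algorithm maintains an inclusionwise minimal set $U$ of arms whose union is $F$. Thus each branch contains at most $k$ arms of $U$. Let $J_U$ be the set of edges that have an arm in $U$; this is a feasible solution. For $e\in J_U$ we define weights and potentials as follows.

- If one arm of $e$ is in $U$, this arm has **weight** $c_e$ and $e$ has **potential** $c_e$.
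- If two arms of $e$ are in $U$, each has weight $c_e/2$ and $e$ has potential $3c_e/2$.

Let $w(D)$ be the total weight of $D\subseteq U$, so that $w(U)=c(J_U)$. Let $\Phi(U)$ be the total potential.

A **site** is a branch or a cross-edge. The **branches of a site** are the branch itself in the first case, and the two branches met by the edge in the second. A **move** at a site is a pair $(C,D)$ such that:

- $C$ consists of edges inside the branches of the site, and possibly the cross-edge of the site;
- $D$ consists of arms of $U$ in these branches;
- $U\setminus D$ together with the arms of the edges in $C$ covers $F$.

The **gain** of the move is $w(D)-\frac32c(C)$, a multiple of $1/2$. To **execute** the move, remove $D$, add the arms of the edges in $C$, and delete redundant arms.

Removing $D$ decreases $\Phi$ by at least $w(D)$. Adding the arms increases it by at most $\frac32c(C)$, and deleting arms does not increase it. So $\Phi$ drops by at least the gain. A move of maximum gain at a given site can be found by enumeration, and executed, in time $O_k(1)$.

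> **Algorithm 2:** Local-Passes$(T,E,c)$
>
> 1. Let $U$ be any minimal set of arms that covers $F$.
> 2. Repeat $\lceil32k^6/\epsilon\rceil+1$ times:
>    - record $J_U$;
>    - go over all sites, and at each site execute a move of maximum gain if this gain is positive.
> 3. Return the cheapest recorded solution.

The running time is $O_{k,\epsilon}(n+m)$. The analysis rests on the following lemma.

**Lemma 7.** *For every $U$ there are moves $(C_i,D_i)$ such that the sets $D_i$ are pairwise disjoint and the gains sum to at least $c(J_U)-\frac32\mathsf{opt}$.*

*Proof.* Assign every $T$-edge to the arm of $U$ that contains it and has the highest top node, breaking ties by a fixed order. If a $T$-edge is assigned to an arm, then so are all lower $T$-edges of this arm. By the minimality of $U$, every arm therefore receives a nonempty vertical path. These paths partition $F$.

Let $O$ be an optimal solution. For each such path $Q$, take a minimal set $O_Q\subseteq O$ that covers $Q$. Order its edges $e_1,\ldots,e_s$ from top to bottom along $Q$, and declare $e_{i-1}$ a parent of $e_i$ for $i\ge2$.

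For $i\ge2$, let $v$ be the top node of $T_{e_i}\cap Q$. The parent $T$-edge of $v$ lies in $Q$ but not in $T_{e_i}$, so $v$ is the apex of $e_i$. Hence $e_i$ determines $Q$, and every edge has at most one parent. The apex of a parent is strictly higher than the apex of its child, and an edge with apex $r$ has no parent. So we obtain a forest on $O$ in which only roots can be cross-edges.

Let $C_1,C_2,\ldots$ be the edge sets of the trees of this forest. A non-root edge lies inside a branch met by its parent. Hence all edges of $C_i$ lie in the branches of one site: the root of $C_i$ if it is a cross-edge, and the branch containing this root otherwise.

Each $O_Q$ is contained in a single $C_i$. Let $D_i$ be the set of arms of $U$ whose path $Q$ satisfies $O_Q\subseteq C_i$. Then each $(C_i,D_i)$ is a move, and every arm of $U$ belongs to exactly one $D_i$. The gains sum to $w(U)-\frac32c(O)$. ∎

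*Proof of Lemma 6.* Consider a pass that starts with $c(J_U)>(\frac32+\epsilon)\mathsf{opt}$, and take the moves of Lemma 7 at its start. Each has gain at most $2k^2$. So at least $\epsilon\cdot\mathsf{opt}/(2k^2)$ of them have positive gain; call these moves **good**. A good move has $D_i\ne\emptyset$.

Say that an executed move **touches** the branches of its site, and every other branch in which it changes the weight of an arm. Such a change happens only if the other arm of the same edge is deleted from a branch of the site. So an executed move touches at most $2k+2$ branches.

We claim that every good move $(C_i,D_i)$ has an arm of $D_i$ in a branch that is touched during the pass. Suppose that no such branch was touched before the site of this move is reached. Then $(C_i,D_i)$ is still a move and has the same gain. So some move is executed at this site, and it touches these branches.

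The sets $D_i$ are disjoint, and a branch contains at most $k$ arms of $U$. Hence the number of moves executed in the pass is at least
$$
\frac{\epsilon\cdot\mathsf{opt}}{2k^2\cdot k(2k+2)}\ge\frac{\epsilon\cdot\mathsf{opt}}{8k^4}.
$$
Each has gain at least $1/2$, so the pass decreases $\Phi$ by at least $\epsilon\cdot\mathsf{opt}/(16k^4)$.

Every edge costs at least $1$ and meets at most two branches, so there are at most $2\,\mathsf{opt}$ branches. Thus initially $\Phi(U)\le2k^2\mathsf{opt}$. Since $\Phi\ge0$, at most $32k^6/\epsilon$ passes can start with $c(J_U)>(\frac32+\epsilon)\mathsf{opt}$. So one of the recorded solutions has the required cost. ∎

## 4 Conclusions

We showed that neither large costs nor deep trees make Tree Augmentation harder to approximate. Any ratio proved for all constant $k$ on $k$-bounded instances holds in general up to $\epsilon$, and any hardness of approximation already appears on such instances up to $\epsilon$. A future algorithm may therefore enumerate all configurations of each branch and concentrate on the cross-edges. As a first application, we obtained ratio $3/2+\epsilon$ in near-linear time.

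Three questions are left open here. The first is whether the reduction can be continued down to unit costs, which would carry the ratios of [4, 12] over to arbitrary costs. The second is whether $k$ can be made polynomial in $1/\epsilon$. The third is the exact integrality gap of the Cut-LP, which is at least $3/2$ [5] and less than $2$ [2]. Our reduction solves the open pieces exactly rather than relative to this LP, so it gives no new bound on the gap.
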